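\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[The $4d$ Brezis-Nirenberg equation]{Sign-changing solutions of the $4d$ Brezis-Nirenberg equation at every eigenvalue: A proof without the classification of blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $-\Delta u=\lambda u+u^3$ with the Dirichlet condition in a smooth bounded domain of $\R^4$. He, Liu, Wei and Wu recently used a refined blow-up analysis to assert that there is a least energy sign-changing solution even when $\lambda$ is an eigenvalue. We give a short proof that sign-changing solutions exist at every eigenvalue, in every domain. In fact there are infinitely many for each $\lambda>\lambda_1$. We obtain a least energy solution at all simple eigenvalues, and at multiple eigenvalues under an additional condition which we are not able to remove. We also correct an endpoint in the statement on the least energy function.

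\vspace{3mm}\noindent{\bf Keywords:} Brezis-Nirenberg equation; Sign-changing solution; Resonance; Eigenvalue optimization.

\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35B33; 35J20; 35J61.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^4$ be a bounded domain with smooth boundary. The solutions of the Brezis-Nirenberg equation
\begin{equation}\label{BN}
-\Delta u=\lambda u+u^3\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
are the critical points in $H_0^1(\Omega)$ of
\[
E(u)=\frac12Q(u)-\frac14\int u^4,\qquad\text{where }Q(u)=\int(|\nabla u|^2-\lambda u^2).
\]
Let $\lambda_1<\lambda_2<\cdots$ be the distinct Dirichlet eigenvalues, $\Xi_k$ the eigenspaces, $e_1>0$ the first eigenfunction, normalized in $L^2$, and $S$ the Sobolev constant. We write $m_{sg}(\lambda)$ for the infimum of $E$ over the sign-changing solutions. Testing with $e_1$ shows that every nontrivial solution changes sign when $\lambda\geq\lambda_1$.

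Brezis and Nirenberg \cite{BN} found positive solutions for $0<\lambda<\lambda_1$. When $\lambda>\lambda_1$ is not an eigenvalue, a solution was found by Capozzi, Fortunato and Palmieri \cite{CFP}, and one of least energy by Szulkin, Weth and Willem \cite{SWW}. Clapp and Weth \cite{CW} obtained solutions at eigenvalues of low multiplicity, including $\lambda_1$. Arbitrary eigenvalues are the subject of the main theorem of He, Liu, Wei and Wu \cite[Theorem 1.2]{HLWW}. With $\lambda_0=0$, it makes the following assertions.
\begin{enumerate}
\item[$(A)$] $m_{sg}(\lambda)$ is attained for every $\lambda>0$.
\item[$(B)$] $m_{sg}$ is continuous and strictly decreasing on each $(\lambda_i,\lambda_{i+1}]$.
\item[$(C)$] $m_{sg}(\lambda_i^+)\in(0,S^2/4]$ and $m_{sg}(\lambda_{i+1}^-)=0$ for $i\geq1$. Moreover, $m_{sg}(0^+)=S^2/2$ and $m_{sg}(\lambda_1^-)\in(0,S^2/4]$.
\end{enumerate}

These assertions cannot all hold as printed. Indeed, $(B)$ and $(C)$ give $m_{sg}(\lambda_2)=0$, while the solution in $(A)$ has energy $\frac14\int u^4>0$. Thus the right endpoint has to be removed from $(B)$ for $i\ge1$.

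There is also a difficulty in the proof of $(A)$ at $\lambda_k$, $k\geq2$. In \cite[Section 6, Step 2]{HLWW}, a bubble is centered at a zero of the $\Xi_k$-component of a maximizer, but this maximizer itself depends on the center. The choice is justified if $\Xi_k$ has a common zero. Otherwise it appears to be circular; see Remark~\ref{rem-gap}. For general eigenspaces we therefore use a different mechanism.

\subsection{Main results}
Our first theorem requires nothing of the domain or of the eigenspace.

\begin{theorem}\label{thm1}
Let $\lambda>\lambda_1$. For every large integer $n$, equation \eqref{BN} has a sign-changing solution $u_n$, and $E(u_n)-\frac n4S^2\to0$ as $n\to\infty$.
\end{theorem}

Since $\lambda=\lambda_1$ is covered by \cite{CW}, equation \eqref{BN} has a sign-changing solution for every $\lambda\geq\lambda_1$. This answers the existence question which motivates \cite{HLWW}. For the least energy we consider two conditions.
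\begin{enumerate}
\item[$(H_1)$] The functions in $\Xi_k$ have a common zero in $\Omega$.
\item[$(H_2)$] $\dim\Xi_k\leq4$, and the normal derivatives of the functions in $\Xi_k$ have no common zero on $\partial\Omega$.
\end{enumerate}

\begin{theorem}\label{thm2}
Let $k\geq1$.
\begin{enumerate}
\item[$(a)$] On $(\lambda_k,\lambda_{k+1})$, $m_{sg}$ is attained, continuous and strictly decreasing, with $m_{sg}(\lambda_k^+)\in(0,S^2/4]$ and $m_{sg}(\lambda_{k+1}^-)=0$.
\item[$(b)$] Under $(H_1)$, the same holds on $[\lambda_k,\lambda_{k+1})$, and $m_{sg}(\lambda_k)<S^2/4$.
\item[$(c)$] Under $(H_2)$, $m_{sg}(\lambda_k)$ is attained.
\end{enumerate}
\end{theorem}

Hopf's lemma gives $(H_2)$ for $k=1$, and $(H_1)$ holds for every simple $\lambda_k$ with $k\geq2$. So if the spectrum is simple, as it is for generic domains \cite{U}, a least energy sign-changing solution exists for all $\lambda\geq\lambda_1$.

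\begin{remark}
Apart from the necessary correction of $(B)$, we fall short of $(A)$--$(C)$ in two respects. At a multiple eigenvalue satisfying neither $(H_1)$ nor $(H_2)$, we prove that solutions exist, but not that one of them has least energy. For $0<\lambda<\lambda_1$, assertion $(A)$ is quoted in \cite{HLWW} from \cite{TYZ}, and we neither reprove nor check it. Remark~\ref{rem-low} derives $(B)$ and $(C)$ on that open interval from the quoted result. Our theorems do not use it.
\end{remark}

The idea for Theorem~\ref{thm1} is as follows. We place $n$ positive bubbles on a very small negative background. A bubble of scale $\mu$ acts on the background as a repulsive potential whose mass is proportional to $1/|\log\mu|$. Hence $n$ bubbles with $|\log\mu|\sim n$ can raise the \emph{first} eigenvalue from $\lambda_1$ to $\lambda$. The background is then a positive ground state, and it no longer matters whether $\lambda$ belongs to the spectrum of $-\Delta$. The positions and scales come from an eigenvalue optimization problem (Section 3). All errors are exponentially small in $n$ and all losses are polynomial, so crude estimates and one contraction argument finish the proof (Section 4).

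\subsection{Further remarks}
The closest constructions are those of Iacopetti and Vaira \cite{IV} and of Li, Vaira, Wei and Wu \cite{LVWW}. They balance a fixed number of bubbles against a small eigenfunction as $\lambda\to\lambda_k^+$, and our ansatz is modeled on theirs. Using the number of bubbles as the large parameter is an idea of Wei and Yan \cite{WY}, and a reduced energy is maximized over many spikes in \cite{LNW}. That many small obstacles act as a potential is familiar from \cite{CM}. Step 3 of Proposition~\ref{prop-sep} imitates the classical maximum principle argument for the separation of Fekete points. Infinitely many solutions in general domains were obtained in \cite{DS} for dimensions at least seven. We have not found Theorem~\ref{thm1} in the literature.

Part $(a)$ of Theorem~\ref{thm2} is essentially contained in \cite{SWW,CPS}. Part $(b)$ combines their test function with the idea, taken from \cite{HLWW}, of centering it at a zero of an eigenfunction. Part $(c)$ uses Rey's decomposition \cite{R} and two of the three kinds of test functions used in \cite{HLWW}. It is short because $\lambda$ is kept fixed. No result of \cite{HLWW} is used, and its classification theorems are not addressed.

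\section{Preliminaries}
We write $\|u\|^2=\langle u,u\rangle=\int|\nabla u|^2$, $|u|_p$ for the $L^p$ norm, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Functions on $\Omega$ are extended by zero. Let $\Pi$ be the orthogonal projection of $D^{1,2}(\R^4)$ onto $H_0^1(\Omega)$. Let $G$ be the inverse of the Dirichlet Laplacian; its kernel lies between $0$ and $\Gamma(x-y)=(4\pi^2|x-y|^2)^{-1}$. The bubble
\[
U=U_{\mu,\xi}=\frac{\sqrt8\,\mu}{\mu^2+|x-\xi|^2}
\]
satisfies $-\Delta U=U^3$ and $\int U^4=S^2$. Put $Z_0=\mu\partial_\mu U$ and $Z_s=\mu\partial_{\xi_s}U$ for $1\leq s\leq4$. Define functionals $\ell_s$ and a compact self-adjoint operator $D$ on $D^{1,2}(\R^4)$ by
\[
\ell_s(\phi)=\int U^2Z_s\phi=\frac13\langle Z_s,\phi\rangle,\qquad
\langle D\phi,\phi\rangle=3\int U^2\phi^2-\sum_{s=0}^4\ell_s(\phi)^2.
\]

\begin{lemma}\label{lem-D}
For $0\le k\leq2$ and $\rho\geq\mu$,
\begin{equation}\label{D}
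\|(\mu\partial_\mu)^kD\phi\|\lesssim\min\Big\{\|\phi\|,\ \mu^{1/2}|\phi|_{L^8(B_\rho(\xi))}+(\mu/\rho)^2\|\phi\|\Big\}.
\end{equation}
If $\mu/d(\xi)$ is small, then $I-\Pi D$ has a uniformly bounded inverse on $H_0^1(\Omega)$.
\end{lemma}

\begin{proof}
The functions $U$, $Z_s$ and their derivatives under $\mu\partial_\mu$ are $O(U)$. So the left side of \eqref{D} is $O(|U^2\phi|_{4/3})$, and \eqref{D} follows from H\"older's inequality.

The kernel of $-\Delta-3U^2$ in $D^{1,2}(\R^4)$ is spanned by the $Z_s$ \cite{R}. Hence $I-D$ is invertible, with a bound independent of $(\mu,\xi)$ by scaling. Since $(I-\Pi)\phi$ is harmonic in $\Omega$, its $L^8$ norm on $B_\rho(\xi)$ with $\rho=d(\xi)/2$ is $O(\rho^{-1/2}\|\phi\|)$. By \eqref{D} and self-adjointness, $\|D-\Pi D\Pi\|\lesssim(\mu/d(\xi))^{1/2}$. This gives the last claim.
\end{proof}

\begin{lemma}\label{lem-sum}
Let $K_0,\dots,K_n$ be self-adjoint operators and let $\Lambda\geq1$. Suppose that $\|K_i\|\le\Lambda$, $\|(I-K_i)^{-1}\|\leq\Lambda$, and $\|K_iK_j\|\leq(2(n+1)^2\Lambda)^{-1}$ for $i\neq j$. Then $\|(I-\sum K_i)^{-1}\|\leq4(n+1)\Lambda^2$.
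\end{lemma}

\begin{proof}
We have
\[
\Big(I-\sum_iK_i\Big)\Big(I+\sum_jK_j(I-K_j)^{-1}\Big)=I-\sum_{i\neq j}K_iK_j(I-K_j)^{-1},
\]
and the last sum has norm at most $1/2$. A self-adjoint operator with a right inverse is invertible.
\end{proof}

We truncate the bubble so that its error is, to leading order, constant on a ball. The computation is given in the Appendix.

\begin{lemma}\label{lem-W}
Let $r>0$ be small, $f=\mathbf 1_{B_r(0)}/|B_r|$ and $b=8\pi^2\lambda$. There are numbers $a,\theta>0$ with $a=4\sqrt8\pi^2+O(r^2)$ and $|\log\theta|\lesssim r^{-2}$, and a function $\zeta\in C^1\cap H^2(\R^4)$ vanishing outside $B_r(0)$, with $\zeta(0)=1$ and $|\nabla\zeta|\lesssim r^{-3/2}|x|^{1/2}$, such that the following holds. Put
\[
W_\mu=\zeta U_{\mu,0},\qquad\Phi(\mu)=-b\mu^2\Big(\log\frac\theta\mu+\frac12\Big).
\]
Then, for $\mu\leq r/2$ and $0\le k\leq2$,
\begin{align*}
\big|(\mu\partial_\mu)^k\big(E(W_\mu)-S^2/4-\Phi(\mu)\big)\big|&\lesssim r^{-C}\mu^3,\\
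\big|(\mu\partial_\mu)^k\big(-\Delta W_\mu-\lambda W_\mu-W_\mu^3+a\mu f\big)\big|_{4/3}&\lesssim r^{-C}\mu^{3/2}.
\end{align*}
\end{lemma}

\section{The eigenvalue problem and the location of the bubbles}
Fix $\lambda>\lambda_1$. Let $\delta>0$ be small, depending only on $\Omega$ and $\lambda$, and then let $n$ be large. Put
\[
h=n^{-1/4},\qquad r=\delta h,\qquad M=4\lambda|\Omega|,\qquad\gamma=\frac{a^2}{2b}=\frac{8\pi^2}\lambda+o(1).
\]
Constants are independent of $n$ and of the positions of the bubbles. They may depend on $\delta$, except for $M,c_0,c_1,C_1,C_2$.

Let $\cC$ be the compact set of all $\xi\in\Omega^n$ for which the open balls $B_i=B_r(\xi_i)$ are disjoint and contained in $\Omega$. Write $f_y=f(\cdot-y)$ and $t_y(w)=\int f_yw$, abbreviated to $f_i$ and $t_i(w)$ when $y=\xi_i$. For $\xi\in\cC$ and $\kappa\in[0,M/n]^n$, let $\sigma(\xi,\kappa)$ be the lowest eigenvalue, relative to $L^2$, of the form
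\[
T(w)=\|w\|^2+\sum_i\kappa_it_i(w)^2,\qquad w\in H_0^1(\Omega).
\]

\begin{lemma}\label{lem-ground}
Uniformly in $(\xi,\kappa)$, the eigenvalue $\sigma$ is simple and the gap above it is bounded below. The ground state $w$ with $|w|_2=1$ and a suitable sign satisfies $\|w\|_{C^1(\overline\Omega)}\lesssim1$ and $w(x)\gtrsim d(x)$.
\end{lemma}

\begin{proof}
Take any sequence of data with $n\to\infty$. The potentials $V_n=\sum\kappa_if_i$ are bounded in $L^\infty$, so $V_n\rightharpoonup V$ weakly-$*$ along a subsequence. Poincar\'e's inequality on the balls gives
\[
0\leq\int V_n\phi^2-\sum\kappa_it_i(\phi)^2\lesssim r^2\|\phi\|^2.
\]
By Rellich's theorem, $T(\phi)\to\|\phi\|^2+\int V\phi^2$ uniformly on bounded subsets of $H_0^1(\Omega)$. Thus the eigenvalues and the ground state converge to those of $-\Delta+V$. Moreover,
\begin{equation}\label{eq-w}
-\Delta w=\sigma w-\sum\kappa_it_i(w)f_i,
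\end{equation}
and the sum has $L^q$ norm $O(|w|_q)$ for every $q$. So $w$ is bounded in every $W^{2,q}$, $q<\infty$, and converges in $C^1(\overline\Omega)$. The claims follow from the simplicity of the first eigenvalue of $-\Delta+V$ and Hopf's lemma.
\end{proof}

Let $p(\kappa)=e^{-2\gamma/\kappa}$, with $p(0)=0$. This function is increasing and strictly convex on $[0,M/n]$, and $p'(0)=0$. With the convention $\min\emptyset=\infty$, define
\begin{equation}\label{min}
m(\xi)=\min\Big\{\sum_ip(\kappa_i):\ \kappa\in[0,M/n]^n,\ \sigma(\xi,\kappa)\geq\lambda\Big\},
\end{equation}
and
\[
m_*=\min_\cC m,\qquad\cA=\{\xi\in\cC:m(\xi)\leq2m_*\}.
\]
Since $\sigma$ is continuous, $m$ is lower semicontinuous. So $m_*$ is attained and $\cA$ is compact. Also $m_*>0$, because $\sigma(\xi,0)=\lambda_1<\lambda$.

\begin{lemma}\label{lem-opt}
We have $m_*\leq ne^{-8\gamma n/M}$. For $\xi\in\cA$, problem \eqref{min} has a unique minimizer $\kappa$, and $\sigma(\xi,\kappa)=\lambda$. The function $m$ is continuous at each point of $\cA$, and $\kappa$ is continuous on $\cA$. With $L_i=\gamma/\kappa_i$ and $w$ the ground state,
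\begin{equation}\label{opt}
\frac{c_0}n\leq\kappa_i\leq\frac M{2n},\qquad|L_i-L_j|\lesssim\log n,\qquad\frac{e^{-L_i}}{\kappa_it_i(w)}\ \text{ is independent of }i.
\end{equation}
\end{lemma}

\begin{proof}
Choose $n$ asymptotically equidistributed points of a cubic lattice of mesh $(1-o(1))(|\Omega|/n)^{1/4}$, at distance at least $r$ from $\partial\Omega$. They form an element of $\cC$ if $2\delta<|\Omega|^{1/4}$. For $\kappa_i=M/(4n)$ we get $V\equiv\lambda$ in the preceding proof, so $\sigma\to\lambda_1+\lambda$. This proves the bound on $m_*$.

For $\xi\in\cA$, a minimizer therefore has $p(\kappa_i)\leq2m_*<p(M/(2n))$, so $\kappa_i<M/(2n)$. The function $\sigma$ is concave in $\kappa$, with $\partial\sigma/\partial\kappa_i=t_i(w)^2>0$. Hence the minimizer is unique and satisfies $\sigma=\lambda$. Increasing $\kappa$ slightly makes it admissible for all nearby configurations. So $m$ is also upper semicontinuous at $\xi$, and uniqueness gives the continuity of $\kappa$.

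The multiplier rule gives $p'(\kappa_i)\geq\Lambda t_i(w)^2$, with equality if $\kappa_i>0$. Some $\kappa_i$ is positive, so $\Lambda>0$. Since $p'(0)=0$, all $\kappa_i$ are then positive. The resulting equalities are the last claim in \eqref{opt}. Thus $L_ie^{-L_i}$ is proportional to $t_i(w)$. Since $r\lesssim t_i(w)\lesssim1$ and $L_i\ge2$, we get $|L_i-L_j|\lesssim\log n$.

Finally, $\lambda\leq T(e_1)\leq\lambda_1+|e_1|_\infty^2\sum\kappa_i$. So $\max\kappa_i\geq2c_0/n$ with $2c_0=(\lambda-\lambda_1)/|e_1|_\infty^2$, and the bound on $|L_i-L_j|$ gives $\min\kappa_i\geq c_0/n$.
\end{proof}

The key fact is that almost optimal configurations lie in the interior of $\cC$.

\begin{proposition}\label{prop-sep}
If $m(\xi)\leq(1+1/n)m_*$, then the closed balls $\overline{B_i}$ are pairwise disjoint and contained in $\Omega$.
\end{proposition}

\begin{proof}
Consider any sequence of such configurations with $n\to\infty$, and let $\kappa,w$ be as in Lemma~\ref{lem-opt}. Put
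\[
\tau(y)=t_y(w),\qquad\tau_i=\tau(\xi_i),\qquad g=\Gamma*f*f,\qquad\eta_i=\kappa_ig(0)\sim h^2.
\]
Call $y$ \emph{free} if $B_r(y)$ lies in $\Omega$ and meets no $B_j$. Since $w\geq0$, $-\Delta w\leq\lambda w$ and $|w|_2=1$, we have $w\leq C_1$. Hence, with $c_1=(8|\Omega|)^{-1/2}$,
\begin{equation}\label{level}
|\{w\geq2c_1\}|\geq(2C_1^2)^{-1}.
\end{equation}

{\bf Step 1}\quad We prove that, for every $i$ and every free $y$ with $\tau(y)\geq c_1$,
\begin{equation}\label{exch}
\tau(y)\leq(1+\eta_i)\tau_i+o(h^2).
\end{equation}

Move $\xi_i$ to $y$ and keep $\kappa$. Let $\sigma'$ and $w'$ be the new eigenvalue and ground state. Testing each form with the ground state of the other gives $|\sigma'-\lambda|\lesssim1/n$. The two eigenvalue equations give
\begin{equation}\label{green}
(\sigma'-\lambda)\int ww'=\kappa_i\big(\tau(y)t_y(w')-\tau_it_i(w')\big).
\end{equation}
The difference $z=w'-w$ solves
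\[
-\Delta z-\lambda z+\sum_j\kappa_jt_j(z)f_j=(\sigma'-\lambda)w'+q,\qquad q=\kappa_i\big(t_i(w')f_i-t_y(w')f_y\big).
\]
The right side is $O(1/(nr))$ in $L^{4/3}$. By the spectral gap, the part $z^\perp$ of $z$ which is $L^2$-orthogonal to $w$ has norm $O(1/(nr))$. Since $w$ and $w'$ are positive and normalized, $|\int zw|\leq|z^\perp|_2^2$. Thus $\|z\|\lesssim1/(nr)$.

It follows that $\Delta(z-Gq)$ is $O(1/(nr))$ in $L^2$, so $z-Gq$ is $O(1/(nr))$ in $L^8$. Its averages over balls of radius $r$ are therefore $O(n^{-1}r^{-3/2})=o(h^2)$. The bounds on the kernel of $G$ give $t_i(Gq)\leq\eta_it_i(w')$ and $t_y(Gq)\geq-\eta_it_y(w')$. Hence
\[
t_i(w')\leq(1+\eta_i)\tau_i+o(h^2),\qquad t_y(w')\geq(1-\eta_i)\tau(y)-o(h^2).
\]
The right side of \eqref{green} is thus at least
\[
\kappa_i\big[(1-\eta_i)\big(\tau(y)^2-(1+\eta_i)^2\tau_i^2\big)-o(h^2)\big].
\]
If \eqref{exch} fails, then $\sigma'\geq\lambda+ch^6$ along a subsequence. By concavity, $(1-c'h^6)\kappa$ is then admissible for the new configuration. This change increases every $L_j$ by at least $c''h^2$. So $m_*\leq e^{-2c''h^2}m(\xi)$, which contradicts $m(\xi)\leq(1+h^4)m_*$.

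{\bf Step 2}\quad We prove that $\tau_i\geq c_1$ for every $i$.

The points of $\Omega$ which are not free have measure at most $8\pi^2\delta^4+o(1)$. For small $\delta$, \eqref{level} gives a free $y$ with $\tau(y)\geq2c_1-o(1)$, and \eqref{exch} proves the claim. Since $w$ is uniformly Lipschitz, $d(\xi_i)\gtrsim1$. In particular, no ball touches $\partial\Omega$.

{\bf Step 3}\quad We prove that no two balls touch.

The extension of $w\geq0$ by zero satisfies $\Delta w\geq-\lambda C_1+\sum\kappa_j\tau_jf_j$ in $\R^4$. Therefore $\Delta\tau\geq-\lambda C_1+\sum\kappa_j\tau_j\,f*f_j$. By Green's formula, the mean of $\tau$ over $\partial B_h(x)$ equals
\[
\tau(x)+\int_{B_h(x)}\Big(\Gamma(y-x)-\frac1{4\pi^2h^2}\Big)\Delta\tau(y)\,dy.
\]
Let $\delta<1/4$, and let $\mathcal I$ consist of one or two indices $j$ with $|x-\xi_j|\leq2r$. For these, $f*f_j$ is supported in $\overline{B_{4r}(x)}\subset B_h(x)$. Dropping the other indices, we obtain
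\begin{equation}\label{mean}
\max\tau\geq\tau(x)+\sum_{j\in\mathcal I}\kappa_j\tau_j\,g(x-\xi_j)-C_2h^2,\qquad C_2=(\lambda+M)C_1.
\end{equation}
Each term of the sum is at least $c_0c_1h^2/(64\pi^2\delta^2)$. We fix $\delta$ so small that this exceeds $2C_2h^2$.

By \eqref{mean}, a maximum point $y$ of $\tau$ is at distance more than $2r$ from every $\xi_j$. Also $\tau(y)\geq c_1$, so $y\in\Omega$ and $d(y)\gtrsim1$. Thus $y$ is free. If $B_i$ and $B_j$ touch, then \eqref{mean} with $x=\xi_i$ and $\mathcal I=\{i,j\}$ gives $\tau(y)\geq(1+\eta_i)\tau_i+C_2h^2$. This contradicts \eqref{exch}.
\end{proof}

\section{The reduction and the existence theory for $\lambda>\lambda_1$}
We write $X\preceq Y$ if the norm of $X$ is at most $n^CY$ for some constant $C$. Put $\ve=\theta\sqrt{m_*}$. Since $|\log\theta|\lesssim\sqrt n$, Lemma~\ref{lem-opt} gives $\ve\leq e^{-cn}$.

For $\xi\in\cC$ and $\mu\in(0,r/2)^n$, let $W_i=W_{\mu_i}(\cdot-\xi_i)$, and let $U_i,Z_{is},\ell_{is},D_i$ be the objects of Section 2 for $(\mu_i,\xi_i)$. In place of orthogonality conditions we use a penalty. For $v\in H_0^1(\Omega)$, set
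\[
J(\xi,\mu,v)=E\Big(\sum_iW_i+v\Big)-\frac n4S^2+\frac12\sum_{i,s}\ell_{is}(v)^2.
\]
The $W_i$ have disjoint supports. Hence $J=F-\frac12\sum\langle D_iv,v\rangle+R$, where
\begin{align*}
F&=\sum_i\big(\Phi(\mu_i)-a\mu_it_i(v)\big)+\frac12Q(v),\\
R&=\sum_i\Big[E(W_i)-\frac{S^2}4-\Phi(\mu_i)+E'(W_i)v+a\mu_it_i(v)\Big]\\
&\quad+\sum_i\int\Big(\frac32(U_i^2-W_i^2)v^2-W_iv^3\Big)-\frac14\int v^4.
\end{align*}
Primes on $J$ and $F$ denote derivatives with respect to $(\mu,v)\in\R^n\times H_0^1(\Omega)$.

For $\xi\in\cA$, put $\mu_i^0=\theta e^{-L_i}$ and $v^0=-\beta w$, where $\beta=a\mu_i^0/(\kappa_it_i(w))$. By \eqref{opt}, $\beta$ does not depend on $i$. Moreover $\ve\preceq\mu_i^0\preceq\ve$ and $\beta\preceq\ve$. The point $y^0=(\mu^0,v^0)$ depends continuously on $\xi\in\cA$.

\begin{lemma}\label{lem-F}
We have $F'(y^0)=0$ and $F(y^0)=-\frac b2\ve^2m(\xi)/m_*$. Let $K_i(\nu,\phi)=(0,\Pi D_i\phi)$, with $D_i$ taken at $\mu_i^0$. Then $H=F''(y^0)-\sum_{i=1}^nK_i$ is invertible and $H^{-1}\preceq1$.
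\end{lemma}

\begin{proof}
The equation $\partial_vF=0$ is \eqref{eq-w} with $\sigma=\lambda$. Since $\gamma=a^2/(2b)$,
\[
\partial_{\mu_i}F=-2b\mu_i^0L_i+a^2\mu_i^0/\kappa_i=0.
\]
Consequently $F(y^0)=F(y^0)-\frac12F'(y^0)y^0=-\frac b2\sum(\mu_i^0)^2$, which is the stated value.

The $\mu$-block of $F''(y^0)$ is diagonal, with entries $-2b(L_i-1)$. Its Schur complement is the form
\[
Q(\phi)+\sum_i\frac\gamma{L_i-1}t_i(\phi)^2\geq T(\phi)-\lambda|\phi|_2^2+cn^{-2}t_1(\phi)^2.
\]
Write $\phi=\alpha w+\phi^\perp$ with $\int w\phi^\perp=0$. The spectral gap gives $T(\phi)-\lambda|\phi|_2^2\gtrsim\|\phi^\perp\|^2$. Also $r|\alpha|\lesssim|t_1(\phi)|+r^{-1}\|\phi^\perp\|$. So the form is at least $n^{-C}\|\phi\|^2$, and $F''(y^0)^{-1}\preceq1$.

Put $K_0=I-F''(y^0)$. By Lemmas~\ref{lem-D} and \ref{lem-sum}, it suffices to show that $K_iK_j\preceq\ve^{1/2}$ for $i\neq j$. By self-adjointness we may take $i\geq1$. We use \eqref{D} with $\rho=r/2$.

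The second component of $K_0(\nu,\phi)$ is $G(\lambda\phi+a\sum\nu_lf_l)$, whose $L^8$ norm is $\preceq\|(\nu,\phi)\|$. This settles $j=0$. For $j\geq1$ we have $\Pi D_j\phi=Gq$ with $|q|\lesssim U_j^2|\phi|+U_j^3\|\phi\|$. The part of $q$ outside $B_j$ is $\preceq\ve^2\|\phi\|$ in $L^{4/3}$. The potential of the part inside $B_j$ is $\preceq\|\phi\|$, both in $H_0^1(\Omega)$ and uniformly on $B_{r/2}(\xi_i)$. So \eqref{D} applies again.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm1}:}\quad There are three steps.

{\bf Step 1}\quad We solve $J'=0$ for each $\xi\in\cA$.

Let $\mathcal B$ be the closed ball of radius $\ve^{5/4}$ about $y^0$. On $\mathcal B$ we have $v\preceq\ve$ and $|U_i^2-W_i^2|_2\preceq\ve^{3/2}$. The latter bound also holds after applying $\mu_i\partial_{\mu_i}$ once or twice. Together with Lemma~\ref{lem-W}, this shows that the derivatives of $R$ of order $k\leq2$ in $(\mu,v)$ are $\preceq\ve^{5/2-k}$.

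Since $|v^0|_\infty\preceq\ve$, \eqref{D} gives $(\mu_i\partial_{\mu_i})^kD_iv^0\preceq\ve^{3/2}$, and hence $(\mu_i\partial_{\mu_i})^kD_iv\preceq\ve^{5/4}$ on $\mathcal B$. Finally, $F''$ and $D_i$ vary by $\preceq\ve^{1/4}$ on $\mathcal B$. Therefore
\[
J(y^0)-F(y^0)\preceq\ve^{5/2},\qquad J'(y^0)\preceq\ve^{3/2},\qquad J''-H\preceq\ve^{1/4}\ \text{ on }\mathcal B.
\]
By Lemma~\ref{lem-F}, $y\mapsto y-H^{-1}J'(y)$ is a contraction of $\mathcal B$. Its fixed point $y(\xi)$ satisfies $y(\xi)-y^0\preceq\ve^{3/2}$, and
\begin{equation}\label{red}
J(\xi,y(\xi))=-\frac b2\ve^2\Big(\frac{m(\xi)}{m_*}+O(n^C\ve^{1/2})\Big).
\end{equation}
Since $\zeta\in H^2$, both $J$ and $J'$ are $C^1$ in all variables. By uniqueness and the implicit function theorem, $y(\xi)$ is continuous on $\cA$ and $C^1$ in its interior.

{\bf Step 2}\quad We choose the positions.

Let $\xi$ maximize \eqref{red} on the compact set $\cA$. Then $m(\xi)\leq(1+1/n)m_*$. By Proposition~\ref{prop-sep} and the continuity of $m$ at $\xi$, the point $\xi$ is interior to $\cA$ in $\R^{4n}$. Hence $(\xi,y(\xi))=(\xi,\mu,v)$ is a critical point of $J$ in all variables.

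{\bf Step 3}\quad We show that the penalty vanishes.

Let $\partial_{j0}=\mu_j\partial_{\mu_j}$, and let $\partial_{jl}$, $1\leq l\leq4$, be $\mu_j$ times the derivative in the $l$-th coordinate of $\xi_j$. Vary $(\xi,\mu)$ while keeping $u=\sum W_i+v$ fixed. Only the penalty changes, so
\[
\sum_{i,s}\ell_{is}(v)\big[\ell_{is}(\partial_{jl}W_j)-(\partial_{jl}\ell_{is})(v)\big]=0\qquad\text{for all }j,l.
\]
Here $(\partial_{jl}\ell_{is})(v)\preceq\ve$ and $|\partial_{jl}W_j-Z_{jl}|_4\preceq\ve^{1/2}$. Also $|U_i|_{L^4(B_j)}\preceq\ve$ for $i\neq j$. So the matrix in brackets differs by $\preceq\ve^{1/2}$ from the diagonal matrix with the constant positive entries $\int U^2Z_s^2$. It is invertible, and thus all $\ell_{is}(v)$ vanish.

Now $\partial_vJ=0$ reads $E'(u)=0$, and \eqref{red} gives $E(u)=\frac n4S^2+o(1)$. In particular $u\neq0$, so $u$ changes sign.\hfill$\Box$

\section{The least energy solutions}
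For $\lambda\in[\lambda_k,\lambda_{k+1})$, let $X=\Xi_1\oplus\cdots\oplus\Xi_k$ and
\[
c(\lambda)=\inf_{u\notin X}\ \max_{X\oplus\R u}E.
\]
We use three published results.
\begin{enumerate}
\item[$(F_1)$] (\cite{SWW}; \cite[Section 2 and Theorem 2.1]{CPS}) On $[\lambda_k,\lambda_{k+1})$, $c$ is continuous, $0<c\leq S^2/4$, and $c(\lambda_{k+1}^-)=0$. Every nontrivial solution $u$ lies outside $X$ and maximizes $E$ on $X\oplus\R u$, so $E(u)\geq c(\lambda)$. If $c(\lambda)<S^2/4$, then $c(\lambda)$ is the energy of a solution.
\item[$(F_2)$] (\cite{CW}) If $\lambda=\lambda_k$ and $\dim\Xi_k\leq4$, then $E$ has a critical value in $(0,S^2/2)$.
\item[$(F_3)$] (\cite{S}) If solutions $u_j\rightharpoonup0$ have energies converging to a number in $(0,S^2/2)$, then, up to sign and a subsequence, $\|u_j-\Pi U_{\mu_j,\xi_j}\|\to0$ with $\mu_j/d(\xi_j)\to0$.
\end{enumerate}

\begin{lemma}\label{lem-test}
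If all functions in $\ker(-\Delta-\lambda)$ vanish at some $\xi\in\Omega$, then $c(\lambda)<S^2/4$. This includes the case of a trivial kernel.
\end{lemma}

\begin{proof}
Let $W$ be $U_{\mu,\xi}$ times a fixed cutoff equal to $1$ near $\xi$. By \cite{BN}, $Q(W)\leq S^2-c\mu^2|\log\mu|$ and $|W|_4^4=S^2+O(\mu^4)$ for small $\mu$. Consider $u=W+z+e$, where $e$ is in the kernel and $z$ is in the sum of the eigenspaces below $\lambda$. Since $|W|_1\lesssim\mu$,
\[
Q(u)\leq S^2-c\mu^2|\log\mu|+C\mu\|z\|-c\|z\|^2.
\]
We have $|\int W^3z|\lesssim\mu\|z\|$. Since $e(\xi)=0$, we also have $|\int W^3e|\lesssim\mu^2\|e\|$. The inequality $(s+t)^4\geq s^4+4s^3t+t^4/3$ and the equivalence of norms on $X$ give
\[
|u|_4^4\geq S^2-C\mu^4-C\mu\|z\|-C\mu^2\|e\|+c\|e\|^4\geq S^2-C\mu\|z\|-C\mu^2.
\]
Thus $Q(u)-S|u|_4^2\leq-c\mu^2|\log\mu|+C\mu^2<0$. Since $Q\leq0$ on $X$, we get $Q(u)<S|u|_4^2$ on the unit sphere of $X\oplus\R W$. Hence $\max_{X\oplus\R W}E<S^2/4$. Finally, $W\notin X$ because $Q(W)\to S^2$.
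\end{proof}

\begin{remark}\label{rem-gap}
This test function does need a common zero. Let $\lambda=\lambda_k$, $c_*=\int U_{1,0}^3$, and suppose that $e(\xi)<0$ for some $e\in\Xi_k$. For $u=W+s\mu^{1/3}e$ we have $Q(u)=S^2+O(\mu^2|\log\mu|)$, whereas
\[
|u|_4^4=S^2+\big(4c_*se(\xi)+s^4|e|_4^4+o(1)\big)\mu^{4/3}.
\]
Fixing a small $s>0$, we find $\max_{X\oplus\R W}E\geq S^2/4+c\mu^{4/3}$.
\end{remark}

\begin{lemma}\label{lem-comp}
Let $\lambda=\lambda_k$, and suppose that
\begin{equation}\label{nondeg}
\max\{e(x):e\in\Xi_k,\ \|e\|=1\}\gtrsim d(x)\quad\text{in }\Omega.
\end{equation}
Then there is no sequence of solutions as in $(F_3)$.
\end{lemma}

\begin{proof}
Suppose there is one, and drop the index $j$. Write $u=P+v$ with $P=\Pi U_{\mu,\xi}$, where $(\mu,\xi)$ minimizes $\|v\|$. Then $\ell_s(v)=0$ for all $s$, $\|v\|\to0$, and $\varrho=\mu/d\to0$, where $d=d(\xi)$. Split $v=\phi-w$ with $w\in\Xi_k$ and $\phi\perp\Xi_k$. With $Z=Z_0$, the maximum principle gives
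\[
0\leq P\leq U,\qquad|\Pi Z|\leq3P,\qquad|Z-\Pi Z|\leq U-P\lesssim\mu/d^2.
\]
Moreover $(U-P)(\xi)\gtrsim\mu/d^2$; see \cite{R}.

{\bf Step 1}\quad We estimate $\phi$. It solves
\[
(-\Delta-\lambda-3U^2)\phi=P^3-U^3+\lambda P+3(P^2-U^2)\phi-3P^2w+3Pv^2+v^3.
\]
Both $U$ and $U^2$ are $O(\mu)$ in $L^{4/3}(\Omega)$. So the right side is $O(\mu+\varrho^2+\|w\|^3)+o(\|\phi\|)$ in $L^{4/3}$. Also $\ell_s(\phi)=\ell_s(w)=O(\mu)$. Apply Lemma~\ref{lem-sum} to $K_1=\Pi D$ and $K_0=\lambda G-\Pi_k$, where $\Pi_k$ is the projection onto $\Xi_k$; here $\|K_1K_0\|\to0$ by \eqref{D}. We obtain
\[
\|\phi\|\lesssim\mu+\varrho^2+\|w\|^3.
\]

{\bf Step 2}\quad We test \eqref{BN} with $e\in\Xi_k$, $\|e\|=1$, which gives $\int u^3e=0$. For every $\eta>0$,
\[
|u^3-P^3+w^3|\leq\eta(P^3+|w|^3)+C_\eta(Pw^2+|\phi|^3).
\]
We have $|e|\lesssim e_1\lesssim d+|x-\xi|$, and hence $\lambda_1\int Pe_1=\int U^3e_1\lesssim\mu d$. Also $\int P^3e=c_*\mu e(\xi)+o(\mu d)$. By Step 1, uniformly in $e$,
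\begin{equation}\label{test1}
\int w^3e=c_*\mu e(\xi)+o(\mu d+\|w\|^3+\varrho^5).
\end{equation}
Taking $e$ parallel to $w$ gives $\|w\|^3\lesssim\mu d+\varrho^5$. Thus $\|\phi\|\lesssim\mu+\varrho^2$.

{\bf Step 3}\quad We test \eqref{BN} with $\Pi Z$, which gives $\int(u^3-U^3+\lambda u)\Pi Z=0$. Rescaling, Harnack's inequality for the harmonic function $U-P$, and dominated convergence yield
\[
\int(P^3-U^3)\Pi Z=-(c_*+o(1))\mu\,(U-P)(\xi)\leq-c\varrho^2.
\]
Since $\ell_0(v)=0$ and $|P^2\Pi Z-U^2Z|\lesssim U^2\mu/d^2$,
\[
\Big|\int(u^3-P^3)\Pi Z\Big|\lesssim\varrho^2\|v\|+\int(P^2v^2+P|v|^3)\lesssim\mu^2|\log\mu|+o(\varrho^2).
\]
The term $\lambda\int(P+\phi)\Pi Z$ obeys the same bound. Finally, $\lambda\int w\,\Pi Z=3\int U^2Zw=c_*\mu w(\xi)+O(\mu^2)$. Altogether,
\begin{equation}\label{test2}
c_*\mu w(\xi)+c\varrho^2\leq C\mu^2|\log\mu|.
\end{equation}

Suppose that $\mu d\leq\varrho^5$ along a subsequence. Then $\mu|w(\xi)|\lesssim\mu d=o(\varrho^2)$, so \eqref{test2} gives $d\gtrsim|\log\mu|^{-1/2}$. This contradicts $\mu d\leq\varrho^5$. Hence $\varrho^5\leq\mu d$, and the error in \eqref{test1} is $o(\mu d)$. By \eqref{nondeg}, $\|w\|^3\gtrsim\mu d$. Taking $e=w/\|w\|$ in \eqref{test1}, we get $\mu w(\xi)\gtrsim(\mu d)^{4/3}$. Now \eqref{test2} gives
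\[
\mu^{8/5}\leq(\mu d)^{4/3}+\mu^2/d^2\lesssim\mu^2|\log\mu|,
\]
which is impossible.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm2}:}\quad By Lemma~\ref{lem-test} and $(F_1)$, $m_{sg}=c$ is attained and is less than $S^2/4$ on $(\lambda_k,\lambda_{k+1})$, and also at $\lambda_k$ under $(H_1)$. Continuity and the two limits follow from $(F_1)$. Let $u$ attain $c(\lambda)$. Increasing $\lambda$ strictly decreases $E$ at every nonzero point of $X\oplus\R u$, and hence strictly decreases its positive maximum there. This proves strict monotonicity, and so $(a)$ and $(b)$.

For $(c)$ we may assume that $(H_1)$ fails. Then $(H_2)$ implies \eqref{nondeg}. By $(F_1)$ and $(F_2)$, $0<m_{sg}(\lambda_k)<S^2/2$. Take solutions $u_j$ with $E(u_j)\to m_{sg}(\lambda_k)$. Since $Q(u_j)=|u_j|_4^4=4E(u_j)$, they are bounded in $H_0^1(\Omega)$. A subsequence converges weakly to a solution $u$, and $u\neq0$ by Lemma~\ref{lem-comp}. Thus $u$ changes sign, and $E(u)=\frac14|u|_4^4\leq m_{sg}(\lambda_k)$.\hfill$\Box$

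\begin{remark}\label{rem-low}
For $0\leq\lambda<\lambda_1$, let $R_\lambda(u)=Q(u)/|u|_4^2$. The infimum of $E$ on the nodal Nehari set is
\[
\nu(\lambda)=\frac14\inf\big\{R_\lambda(u^+)^2+R_\lambda(u^-)^2:u^\pm\neq0\big\}.
\]
For $\lambda<\lambda'<\lambda_1$ we have $\frac{\lambda_1-\lambda'}{\lambda_1-\lambda}R_\lambda\leq R_{\lambda'}<R_\lambda$. So $\nu$ is continuous, and it is strictly decreasing wherever it is attained. Also $\nu(0)=S^2/2$. One of $u^\pm$ has Rayleigh quotient at least $\lambda_2$, so $\nu\geq\frac14(1-\lambda_1/\lambda_2)^2S^2$. Cutting off $e_1$ near a point and placing a negative bubble in the hole gives $\nu(\lambda_1^-)\leq S^2/4$. If $\nu(\lambda)$ is attained by a solution, as quoted in \cite{HLWW} from \cite{TYZ}, then $m_{sg}=\nu$, and the parts of $(B)$ and $(C)$ concerning $(0,\lambda_1)$ follow.
\end{remark}

\section{Appendix: The truncated bubble}
\noindent\textbf{Proof of Lemma~\ref{lem-W}:}\quad For small $r$, the contraction principle gives $z\in C[0,1]$ with
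\[
z(t)=(1-t^2)^2-\frac{\lambda r^2}2\int_t^1(s^2-t^2)z(s)\frac{ds}s.
\]
Then $z(0)=1+O(r^2)$, $z(1)=z'(1)=0$, $|z'|\lesssim t^{1/2}$ and $|z''|\lesssim t^{-1/2}$. The function $\psi=z/t^2$ solves $\psi''+3\psi'/t+\lambda r^2\psi=8$. Put $\zeta(x)=z(|x|/r)/z(0)$ on $B_r(0)$, and $a=4\sqrt8\pi^2/z(0)$. Then
\[
\sqrt8\,(\Delta+\lambda)(\zeta|x|^{-2})=af\quad\text{for }x\neq0.
\]
Let
\[
Y=U_{\mu,0}-\frac{\sqrt8\mu}{|x|^2}=-\frac{\sqrt8\mu^3}{|x|^2(\mu^2+|x|^2)}.
\]
With $U=U_{\mu,0}$, we have
\[
-\Delta W_\mu-\lambda W_\mu-W_\mu^3+a\mu f=\zeta(1-\zeta^2)U^3-2\nabla\zeta\cdot\nabla Y-(\Delta\zeta+\lambda\zeta)Y.
\]
Since $|1-\zeta^2|\lesssim(|x|/r)^{3/2}$, the right side is $O(r^{-C}|x|^{-1/2}|Y|)$. Its $L^{4/3}$ norm is $O(r^{-C}\mu^{3/2})$.

Next let $\chi=|\nabla\zeta|^2+\lambda(1-\zeta^2)$, so that $|\chi|\lesssim|x|/r^3$ on $B_r$. Integration by parts gives
\[
E(W_\mu)=\frac{S^2}4-\frac14\int_{\R^4}U^4(1-\zeta^2)^2-\frac\lambda2\int_{B_r}U^2+\frac12\int_{B_r}U^2\chi.
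\]
The first integral is $O(\mu^3/r^3)$. The other two are
\begin{align*}
\int_{B_r}U^2&=8\pi^2\mu^2\Big(\log\Big(1+\frac{r^2}{\mu^2}\Big)-\frac{r^2}{\mu^2+r^2}\Big)=16\pi^2\mu^2\Big(\log\frac r\mu-\frac12\Big)+O\Big(\frac{\mu^4}{r^2}\Big),\\
\int_{B_r}U^2\chi&=8\mu^2\int_{B_r}\frac\chi{|x|^4}+O\Big(\frac{\mu^3}{r^3}\Big).
\end{align*}
Collecting the coefficients of $\mu^2$ defines $\theta$, and $|\log\theta|\lesssim r^{-2}$. For $k\leq2$ we have $|(\mu\partial_\mu)^kU|\lesssim U$ and $|(\mu\partial_\mu)^kY|+|x||\nabla(\mu\partial_\mu)^kY|\lesssim|Y|$. So all the error bounds persist after applying $(\mu\partial_\mu)^k$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, {\it Comm. Pure Appl. Math.} {\bf 36} (1983), 437--477.
\bibitem{CFP} A. Capozzi, D. Fortunato, G. Palmieri, An existence result for nonlinear elliptic problems involving critical Sobolev exponent, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 2} (1985), 463--470.
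\bibitem{CM} D. Cioranescu, F. Murat, A strange term coming from nowhere, in {\it Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.
\bibitem{CPS} M. Clapp, A. Pistoia, A. Szulkin, Ground states of critical and supercritical problems of Brezis-Nirenberg type, {\it Ann. Mat. Pura Appl.} {\bf 195} (2016); arXiv:1501.01519.
\bibitem{CW} M. Clapp, T. Weth, Multiple solutions for the Brezis-Nirenberg problem, {\it Adv. Differential Equations} {\bf 10} (2005), 463--480.
\bibitem{DS} G. Devillanova, S. Solimini, Concentration estimates and multiple solutions to elliptic problems at critical growth, {\it Adv. Differential Equations} {\bf 7} (2002), 1257--1280.
\bibitem{HLWW} R. He, X. Liu, J. Wei, Y. Wu, A refined blow-up analysis of the Brezis-Nirenberg equation and its application: The one-bubble case for $N\geq4$, arXiv:2607.11132.
\bibitem{IV} A. Iacopetti, G. Vaira, Sign-changing blowing-up solutions for the Brezis-Nirenberg problem in dimensions four and five, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} {\bf 18} (2018), 1--38.
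\bibitem{LVWW} F. Li, G. Vaira, J. Wei, Y. Wu, Construction of bubbling solutions of the Brezis-Nirenberg problem in general bounded domains (I): the dimensions 4 and 5, arXiv:2503.09250.
\bibitem{LNW} F.-H. Lin, W.-M. Ni, J. Wei, On the number of interior peak solutions for a singularly perturbed Neumann problem, {\it Comm. Pure Appl. Math.} {\bf 60} (2007), 252--281.
\bibitem{R} O. Rey, The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent, {\it J. Funct. Anal.} {\bf 89} (1990), 1--52.
\bibitem{S} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, {\it Math. Z.} {\bf 187} (1984), 511--517.
\bibitem{SWW} A. Szulkin, T. Weth, M. Willem, Ground state solutions for a semilinear problem with critical exponent, {\it Differential Integral Equations} {\bf 22} (2009), 913--926.
\bibitem{TYZ} H. Tavares, S. You, W. Zou, Least energy positive solutions of critical Schr\"odinger systems with mixed competition and cooperation terms: the higher dimensional case, {\it J. Funct. Anal.} {\bf 283} (2022); arXiv:2109.14753.
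\bibitem{U} K. Uhlenbeck, Generic properties of eigenfunctions, {\it Amer. J. Math.} {\bf 98} (1976), 1059--1078.
\bibitem{WY} J. Wei, S. Yan, Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$, {\it J. Funct. Anal.} {\bf 258} (2010), 3048--3081.
\end{thebibliography}

\end{document}
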